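\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\GR}{GR}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A Bijective Proof of the Davis--Xiang Theorem]
{A Bijective Proof of the Davis--Xiang Theorem on Partial Difference Sets in Nonelementary Abelian 2-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B10, 05E30}

\begin{abstract}
Davis and Xiang showed that certain quadrics over $\Ff_4$ remain partial difference sets when pairs of coordinates are read as elements of the Galois ring $\GR(4,2)$. This yields partial difference sets of Latin square type and of negative Latin square type in $\Z_4^{2k}\times\Z_2^{4\ell-4k}$. We give a short bijective proof of their theorem. For each group element, an explicit involution matches its representations as a difference in the lifted set with the corresponding representations in the quadric. The proof needs no characters, no product theorem and no induction on $k$, and the involution works for every set with a simple symmetry.
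\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an additive abelian group of order $v$, and let $D\subseteq G$ have size $\kappa$. Then $D$ is a {\em $(v,\kappa,\lambda,\mu)$-partial difference set} (PDS) if, for every nonzero $h\in G$, the number of pairs $(d,d')\in D\times D$ with $d'-d=h$ is $\lambda$ when $h\in D$ and $\mu$ when $h\notin D$. Parameters of the form
\[
(n^2,\ r(n-\epsilon),\ \epsilon n+r^2-3\epsilon r,\ r^2-\epsilon r)
\]
are of {\em Latin square type} for $\epsilon=1$ and of {\em negative Latin square type} for $\epsilon=-1$. The classical examples come from hyperbolic and elliptic quadrics and lie in elementary abelian groups; see the surveys \cite{ck} and \cite{ma}.

The first family of negative Latin square type PDSs in nonelementary abelian groups is due to Davis and Xiang \cite{dx}. They carried a quadric in $\Ff_4^{2\ell}$ into $\Z_4^{2k}\times\Z_2^{4\ell-4k}$ by a bijection that is not a homomorphism, in the spirit of Hagita and Schmidt \cite{hs} and Wolfmann \cite{wolfmann}. Their proof evaluates all character sums of the image through a chain of ten lemmas, using hyperplane sections of quadrics for $k=1$ and then induction on $k$.

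The shortest later route that we know of goes through products. One verifies that suitable partitions of $\Z_2^4$ and $\Z_4^2$ consist of PDSs, and then applies a theorem that builds such a partition of a direct product from partitions of the factors. Theorems of this kind were developed by Polhill \cite{polhill}; see also \cite{pds}. Feng, He and Chen \cite[Theorem~2.2]{fhc} obtain a strengthened form of the Davis--Xiang theorem by combining the check in order $16$ with general results on bent functions. Product methods also reach groups of larger exponent, which we do not consider.

In this paper we show directly that the bijection of Davis and Xiang does not change the number of ways of writing an element as a difference. The reason is that every carry in the addition of $\GR(4,2)$ can be absorbed by the map $(x,y)\mapsto(x,x+y)$, applied either to a summand or to the sum. That this map preserves the quadric was observed in \cite[Lemma~1.5(e)]{dx}, where it serves to cancel terms in character sums. Our contribution is to build an involution from it (Lemmas~\ref{carry} and~\ref{involution}). What remains is the classical count for the quadric itself, which is also an input to \cite{dx}. We include a proof of that count, so that the argument is self-contained.

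\subsection{Quadratic forms}

Let $\Ff_4=\{0,1,\alpha,\alpha^2\}$ and $V=\Ff_4^{2\ell}$. We write $u\in V$ as $(u_1,\ldots,u_\ell)$, with {\em blocks} $u_i=(x_i,y_i)\in\Ff_4^2$. For $0\le j\le\ell$ put
\[
Q_{\ell,j}(u)=\sum_{i\le j}(\alpha x_i^2+x_iy_i+y_i^2)+\sum_{i>j}x_iy_i ,
\]
and let $Z_{\ell,j}$ be the set of zeros of $Q_{\ell,j}$, including the zero vector. The following lemma is well known (see \cite{ck}).

\begin{lemma}\label{quadric}
Let $Z=Z_{\ell,j}$ and $\epsilon=(-1)^j$. Then $|Z|=4^{2\ell-1}+3\epsilon\,4^{\ell-1}$, and for every nonzero $g\in V$,
\[
N(g):=|\{u\in Z\mid u+g\in Z\}|=
\begin{cases}
4^{2\ell-2}+3\epsilon\,4^{\ell-1}&\text{if } g\in Z,\\
4^{2\ell-2}+\epsilon\,4^{\ell-1}&\text{if } g\notin Z.
\end{cases}
\]
\end{lemma}

\begin{proof}
By scaling, a quadratic form over $\Ff_4$ takes its three nonzero values equally often, say $m$ times each. Write its number of zeros as $m+e$. The sum of two forms in disjoint variables, with data $(m,e)$ and $(m',e')$, takes each nonzero value $4mm'+me'+em'$ times, and its number of zeros is this number plus $ee'$. So $e$ is multiplicative. The form $xy$ has seven zeros, so it has $(m,e)=(3,4)$. The form $\alpha x^2+xy+y^2$ has only the trivial zero, because $t^2+t\in\{0,1\}$ for $t\in\Ff_4$, so it has $(m,e)=(5,-4)$. Hence $Q=Q_{\ell,j}$ has $e=\epsilon\,4^\ell$, and $4m+e=4^{2\ell}$ gives the value of $|Z|=m+e$.

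Let $g\ne0$ have blocks $(a_i,b_i)$, and put $L(u)=\sum_i(x_ib_i+y_ia_i)$. Then
\begin{equation}\label{line}
Q(u+tg)=Q(u)+tL(u)+t^2Q(g)\qquad(t\in\Ff_4),
\end{equation}
so $N(g)$ counts the $u\in Z$ with $L(u)=Q(g)$. The linear form $L$ is nonzero and $L(g)=0$. It is therefore constant on each line $u+\Ff_4g$, and takes each value on $4^{2\ell-2}$ of these lines.

If $Q(g)=0$, then by \eqref{line} each line with $L\ne0$ meets $Z$ exactly once, so $N(g)=|Z|-3\cdot4^{2\ell-2}$. If $Q(g)\ne0$, then each line with $L=0$ meets $Z$ exactly once, since squaring permutes $\Ff_4$. By scaling, the other points of $Z$ are divided equally among the nonzero values of $L$, so $N(g)=(|Z|-4^{2\ell-2})/3$.
\end{proof}

\subsection{The Galois ring $\GR(4,2)$}

Let $R=\GR(4,2)=\Z_4[\xi]$, where $1+\xi+\xi^2=0$. Its additive group is $\Z_4^2$, and $R/2R\cong\Ff_4$ with $\xi\mapsto\alpha$. For $x\in\Ff_4$, let $[x]$ be the element of the Teichm\"uller system $\{0,1,\xi,\xi^2\}$ that reduces to $x$. The map
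\[
f:\Ff_4^2\to R,\qquad f(x,y)=[x]+2[y],
\]
is a bijection. For $k\le\ell$, the bijection of Davis and Xiang is
\[
F_k(u)=(f(u_1),\ldots,f(u_k),u_{k+1},\ldots,u_\ell).
\]
It maps $V$ onto the group $R^k\times\Ff_4^{2\ell-2k}\cong\Z_4^{2k}\times\Z_2^{4\ell-4k}$, and $F_k(0)=0$.

Since $2r$ depends only on $r$ modulo $2R$, we have $2[y]+2[b]=2[y+b]$. In particular $-f(x,y)=[x]+2[x]+2[y]=f(x,x+y)$. That is,
\begin{equation}\label{neg}
-f(p)=f(\sigma(p)),\qquad\text{where }\ \sigma(x,y)=(x,x+y).
\end{equation}

\section{Lifting Partial Difference Sets to Nonelementary Abelian 2-Groups}

Put $D_{\ell,j,k}=F_k(Z_{\ell,j})\setminus\{0\}$. The result to be proved is \cite[Theorem~2.1]{dx}, with its two cases combined.

\begin{thm}[Davis and Xiang]\label{main}
Let $1\le k\le j\le\ell$ and $\epsilon=(-1)^j$. Then $D_{\ell,j,k}$ is a PDS in $\Z_4^{2k}\times\Z_2^{4\ell-4k}$ with parameters
\begin{equation}\label{params}
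\bigl(4^{2\ell},\ (4^\ell-\epsilon)(4^{\ell-1}+\epsilon),\ 4^{2\ell-2}+3\epsilon\,4^{\ell-1}-2,\ 4^{2\ell-2}+\epsilon\,4^{\ell-1}\bigr).
\end{equation}
\end{thm}

These parameters are of negative Latin square type for odd $j$ and of Latin square type for even $j$. (For $\ell=1$ the set is empty and the condition on $\lambda$ is vacuous.) In the group $\Z_4^{2\ell}$ the theorem gives only one of the two types. The other has since been obtained as well (see \cite{polhill} and \cite[Theorem~2.2]{fhc}), and our proof covers it too.

\begin{cor}\label{all}
For all $1\le k\le\ell$ and both signs $\epsilon=\pm1$, the group $\Z_4^{2k}\times\Z_2^{4\ell-4k}$ contains a PDS with parameters \eqref{params}.
\end{cor}

We begin by comparing addition in $R$ with addition in $\Ff_4^2$.

\begin{lemma}\label{carry}
For $p=(x,y)$ and $q=(a,b)$ in $\Ff_4^2$,
\[
f(p)+f(q)=
\begin{cases}
f(\sigma(p)+q)&\text{if } x=a,\\
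f(p+q)\ \text{ or }\ f(\sigma(p+q))&\text{if } x\ne a.
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $f(p)+f(q)=[x]+[a]+2[y+b]$. If $x=a$, this is $2[x+y+b]=f(\sigma(p)+q)$. Suppose that $x\ne a$. If one of $x,a$ is zero, then $[x]+[a]=[x+a]$. Otherwise $[x]$, $[a]$, $[x+a]$ are $1,\xi,\xi^2$ in some order, so $[x]+[a]=-[x+a]$. As $2=-2$ in $R$, we get $f(p)+f(q)=\pm f(p+q)$, and \eqref{neg} applies.
\end{proof}

Let $\sigma_i:V\to V$ apply $\sigma$ to the $i$th block and fix the other blocks. Call a subset of $V$ {\em $k$-symmetric} if it is invariant under each of $\sigma_1,\ldots,\sigma_k$. The next lemma says that $F_k$ preserves the difference counts of such sets.

\begin{lemma}\label{involution}
Let $S,T\subseteq V$ be $k$-symmetric. Then for every $g\in V$,
\[
|\{u\in S\mid F_k(u)+F_k(g)\in F_k(T)\}|=|\{u\in S\mid u+g\in T\}|.
\]
\end{lemma}

\begin{proof}
Let $g$ have blocks $(a_i,b_i)$. Define $\tau(u)$ by applying $\sigma$ to exactly those blocks $u_i=(x_i,y_i)$ for which $i\le k$ and $x_i=a_i$. Since $\sigma$ is an involution that does not change $x_i$, the map $\tau$ is an involution, and it preserves $S$. By Lemma~\ref{carry}, applied in each of the first $k$ blocks,
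\[
F_k(u)+F_k(g)=F_k(w),
\]
where $w$ arises from $\tau(u)+g$ by applying some (possibly none) of $\sigma_1,\ldots,\sigma_k$. As $T$ is $k$-symmetric, $w\in T$ if and only if $\tau(u)+g\in T$. So $\tau$ is a bijection from the first set in the statement to the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\sigma$ fixes $x$ and interchanges $y$ and $x+y$, so it preserves $\alpha x^2+(x+y)y$. Since $k\le j$, the set $Z=Z_{\ell,j}$ is $k$-symmetric. Let $h=F_k(g)$ be a nonzero group element. By Lemma~\ref{involution} with $S=T=Z$, there are exactly $N(g)$ ways to write $h$ as a difference of two elements of $F_k(Z)$.

It remains to discard the representations $h-0$ and $0-(-h)$. By \eqref{neg} we have $-F_k(Z)=F_k(Z)$, so both occur if $g\in Z$, and neither occurs otherwise. Thus $h$ is a difference of elements of $D_{\ell,j,k}$ in $N(g)-2$ ways if $h\in D_{\ell,j,k}$, and in $N(g)$ ways if not. Lemma~\ref{quadric} now gives $\lambda$ and $\mu$, and also $|D_{\ell,j,k}|=|Z|-1=(4^\ell-\epsilon)(4^{\ell-1}+\epsilon)$.
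\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
Choose $j\in\{0,1\}$ with $(-1)^j=\epsilon$, and replace each term $x_iy_i$ of $Q_{\ell,j}$ with $i>j$ by $(x_i+y_i)y_i$. This is an invertible linear substitution, so the zero set $Z'$ of the new form still satisfies the conclusions of Lemma~\ref{quadric}. Moreover $Z'$ is $k$-symmetric for every $k\le\ell$. The preceding proof therefore applies to $F_k(Z')\setminus\{0\}$.
\end{proof}

\noindent{\bf Remarks} (1). The smallest case of Corollary~\ref{all} is familiar. For $k=\ell=\epsilon=1$, the set $Z'$ is the union of the lines $y=0$ and $y=x$, and the Cayley graph of $Z'\setminus\{0\}$ is the $4\times4$ rook's graph. The lift is $\{\pm1,\pm\xi,\pm\xi^2\}$, whose Cayley graph is the Shrikhande graph. These graphs have the same parameters but are not isomorphic. There is no conflict with Lemma~\ref{involution}, because $\tau$ depends on $g$.

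\smallskip
(2). Lemma~\ref{involution} makes no reference to a quadratic form. It shows that if a partition of $V\setminus\{0\}$ into $k$-symmetric sets defines an association scheme, then its image under $F_k$ defines a scheme with the same intersection numbers. Applied to the level sets of $Q_{\ell,j}$, it lifts the four-class amorphic scheme on $V$ for every $k\le j$. That lift was established by character sums for $k=1$ in \cite{dxamorphic}; for general $k$ see \cite{polhill} and \cite{fhc}.

\smallskip
(3). For $k=\ell=1$, the equality in Lemma~\ref{involution} is related to the known fact that the groups $\Z_4^2\rtimes\langle-1\rangle$ and $\Z_2^2\wr\Z_2\cong\Ff_4^2\rtimes\langle\sigma\rangle$ of order $32$ have the same character table. The proof does not use this fact.

\section{Future Directions}

The proof suggests three questions.

\smallskip
(1). Which other PDSs or difference sets in elementary abelian $2$-groups are $k$-symmetric in suitable coordinates? By Lemma~\ref{involution}, each of them lifts to a group of exponent $4$.

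\smallskip
(2). Lemma~\ref{carry} relies on the sum of two distinct Teichm\"uller elements being a Teichm\"uller element up to sign. This fails in $\GR(4,t)$ for $t\ge3$. Does Lemma~\ref{involution} have an analogue in those rings for sets with a larger group of symmetries?

\smallskip
(3). The relation $1+\xi+\xi^2=0$ also holds in $\GR(8,2)$. Can a similar involution absorb the carries there and produce PDSs in groups of exponent $8$?

\end{document}
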